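\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\OS}{\widehat{\mathcal O}_n^S}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Holomorphic normalization of Cartan-type algebras\\
of singular vector fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Nous donnons une preuve courte du th\'eor\`eme de Stolovitch sur les
alg\`ebres de type Cartan, sous une hypoth\`ese de non-d\'eg\'en\'erescence
plus faible.
\end{abstract}

\renewcommand{\abstractname}{Abstract}
\begin{abstract}
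We give a short, self-contained proof of Stolovitch's theorem that a
Cartan-type algebra of singular vector fields is holomorphically normalizable
under a diophantine condition of Bruno type. We fix one formal normalizing
transformation. Its convergence follows from a single inequality: wherever a
certain majorant series is small up to degree $m$, it satisfies a crude bound
up to degree almost $2m$. The freeness of the junior parts is used only through
a weaker property, namely that one determinant is not identically zero.
\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns families of commuting holomorphic vector fields with a
common zero, most of which may have no linear part. The question is whether a
formal change of coordinates that normalizes the family can be replaced by a
holomorphic one.

\subsection{Historical background}

By the Poincar\'e--Dulac theorem, a vector field with diagonal linear part $s$
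commutes with $s$ in suitable formal coordinates. These coordinates may diverge,
because of small divisors or because of the shape of the normal form.
Bruno \cite{Bru72} proved that they can be chosen holomorphic if $s$ satisfies
an arithmetic condition and the normal form is a multiple of $s$. For integrable
Hamiltonian systems, Vey \cite{Vey78} and Ito \cite{Ito89} obtained convergence
with no arithmetic condition. Stolovitch brought these results into the
following common setting.

Let $\g$ be a commutative complex Lie algebra of dimension $l$, and let
$\lambda_1,\dots,\lambda_n\in\g^*$ be such that the morphism
\[
S(g)=\sum_{i=1}^n\lambda_i(g)\,x_i\frac{\partial}{\partial x_i}
\]
is injective. For a basis $g_1,\dots,g_l$ of $\g$, write $S_j=S(g_j)$. Let
$\OS$ be the ring of formal series annihilated by all the $S_j$. For
$Q\in\mathbb N^n$ put $(Q,\lambda)=\sum_i q_i\lambda_i$ and
$\alpha_{Q,i}=(Q,\lambda)-\lambda_i$, and for $k\ge1$ put
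\[
\omega_k=\min\{\|\alpha_{Q,i}\| : \alpha_{Q,i}\ne0,\ 1\le i\le n,\
2\le|Q|\le2^k\}.
\]
The morphism $S$ is {\bf diophantine} if
\begin{equation}\tag{$\omega(S)$}
\sum_{k\ge1}2^{-k}\ln(1/\omega_k)<+\infty .
\end{equation}
This does not depend on the norm on $\g^*$. Nor is it affected if $\omega_k$ is
replaced by $\min(1,\omega_k)$, which we do from now on. All diffeomorphisms
of $(\C^n,0)$ called formal or normalizing are tangent to the identity, and we
write $\Phi^*X=(D\Phi)^{-1}\,X\circ\Phi$.

In \cite{Sto00}, Stolovitch treated commuting fields with linear parts
$S_1,\dots,S_l$ and a normal form in the $\OS$-module generated by $S(\g)$.
In \cite{Sto05}, he allowed all the linear parts but one to vanish. Since then,
Romanovski and Walcher \cite{RW25} have given elementary proofs, along Bruno's
lines, of Bruno's theorem and of Stolovitch's simultaneous normalization theorem
for abelian Lie algebras. For a single field, see also
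\cite{Mar81,MVP26,Che26}. Zung \cite{Zun02,Zun05} uses torus actions instead,
and assumes enough holomorphic first integrals. We know of no proof of the main
theorem of \cite{Sto05} other than the original one.

\subsection{Main result}

A field $X_1$ with linear part $s$ is {\bf regular} if $s\in S(\g)$, if $s$ and
$S(\g)$ have the same formal centralizer, and if $X_1$ has a formal normal form
in the $\OS$-module generated by $S(\g)$. A family is in normal form relative to
$s$ if its members commute with $s$. The {\bf junior part} of a series or of a
vector field is its nonzero homogeneous part of lowest degree.

\begin{theo}[Stolovitch \cite{Sto05}]\label{th-cartan}
Let $S$ be injective and diophantine. Let $X_1,\dots,X_l$ be germs of
holomorphic vector fields at $0\in\C^n$, where $X_1$ is regular, with linear
part $s$, and commutes with the others. Assume that the family has a formal
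normal form relative to $s$ whose members lie in the $\OS$-module generated by
$S(\g)$ and have junior parts that are free over $\OS$. Then a holomorphic
diffeomorphism of $(\C^n,0)$ puts the family in normal form.
\end{theo}

Such a family is called an {\bf algebra of Cartan type}. We shall deduce
Theorem~\ref{th-cartan} from a more general statement.

\begin{theo}\label{th-main}
Let $S$ be injective and diophantine, and let $X_1,\dots,X_l$ be germs of
holomorphic vector fields at $0\in\C^n$. Assume that a formal diffeomorphism
$\hat\Phi$ satisfies
\[
\hat\Phi^*X_i=\sum_{j=1}^l a_{ij}S_j\quad(1\le i\le l),\qquad
a_{ij}\in\OS,\qquad \det(a_{ij})\not\equiv0 .
\]
Then there is a formal diffeomorphism $\chi$, preserving each $S_j$, such that
$\Phi=\hat\Phi\circ\chi^{-1}$ is holomorphic. In particular, the fields
$\Phi^*X_i=\sum_j(a_{ij}\circ\chi^{-1})S_j$ commute with $S(\g)$.
\end{theo}

\begin{rem}
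The proof in \cite{Sto05} composes infinitely many changes of coordinates. At
each step it estimates a new normal form and a new remainder for every $X_i$, at
an order depending on $i$, and it controls the domains of the maps. Here the
formal transformation and the normal form never change, and we only estimate
their jets. There are no remainders to estimate and no infinite composition.
Moreover, each step may lose a fixed number of degrees and a fixed power of the
radius. This makes precise constants and the orders of the individual $X_i$
irrelevant, and it is the reason why $\det(a_{ij})\not\equiv0$ suffices.
\end{rem}

\begin{rem}
Several ingredients are borrowed. The doubling of the order with majorant norms,
and the choice of the transformation without resonant terms, are Bruno's
\cite{Bru72}. The adjugate matrix is used as in \cite{Sto00,Sto05}, and our two
applications of Lemma~\ref{division} express the nilpotency exploited there.
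Making one monomial dominate the determinant is Ito's device \cite{Ito89}, also
used in \cite{Sto05}. Correcting an approximate conjugacy $\phi$ by a term
$D\phi\cdot U$ is classical in KAM theory (see \cite{Zeh77}), and R\"ussmann
\cite{Rus02} runs Newton's method on formal series for the linearization
problem. Our contribution is to reduce the theorem to the a priori inequality
of Proposition~\ref{doubling}.
\end{rem}

\section{Notation}

Since $S$ is injective, the $\lambda_i$ span $\g^*$. Renumber the coordinates so
that $\lambda_1,\dots,\lambda_l$ is a basis of $\g^*$, and take for
$g_1,\dots,g_l$ the dual basis. A change of basis only multiplies
$\det(a_{ij})$ by a nonzero constant. With this choice,
\begin{equation}\label{coeff}
N=\sum_j a_jS_j\quad\Longrightarrow\quad a_j=N(x_j)/x_j\qquad(1\le j\le l).
\end{equation}
We use the norm $\|\alpha\|=\sum_j|\alpha(g_j)|$ and the bracket
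$[X,Y]=DY\cdot X-DX\cdot Y$.

\subsection{Norms}

For a formal series $f=\sum f_Qx^Q$, let $\ord f$ be its order at $0$ and $J^pf$
its Taylor polynomial of degree $p$. For $t>0$ put
\[
|f|_t=\sum_Q|f_Q|\,t^{|Q|},\qquad |f|_{t,p}=|J^pf|_t .
\]
For a vector field, a map or a matrix, take the sum over all entries. These
quantities are submultiplicative. Comparing coefficients gives
\begin{align}
|fh|_{t,p}&\le|f|_{t,p-b}\,|h|_{t,p-a}
 &&\text{if }\ord f\ge a,\ \ord h\ge b,\label{product}\\
|Df|_{t,p-1}&\le (p/t)\,|f|_{t,p},\label{cauchy}\\
|f|_t&\le t\,|Df|_t&&\text{if }f(0)=0,\label{integrate}\\
|f\circ\phi|_t&\le|f|_r
 &&\text{if }\phi(0)=0\text{ and }|\phi_i|_t\le r\text{ for all }i.
 \label{compose}
\end{align}

\subsection{Weights and normal forms}

Let $L_j$ be the Lie derivative along $S_j$. The monomial $x^Q$ has {\bf weight}
$(Q,\lambda)$ and the field $x^Q\partial/\partial x_i$ has weight
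$\alpha_{Q,i}$. On a term of weight $\alpha$, the operator $L_j$ is
multiplication by $\alpha(g_j)$. Weights add under products, under brackets, and
when a field is applied to a series.

For a series or a field $f$, write $f=f^0+f^+$, where the {\bf resonant part}
$f^0$ is the sum of the terms of weight zero. A map $\Phi$ is decomposed in the
same way as the field $\sum\Phi_i\,\partial/\partial x_i$. Since
$(Q,\lambda)=\alpha_{Q+e_1,1}$, we have, for series as well as for fields,
\begin{equation}\label{divisors}
\omega_k\,|f|_{t,p}\le\sum_j|L_jf|_{t,p}
\qquad\text{if }f^0=0,\ \ord f\ge2,\ p<2^k .
\end{equation}

\section{Algebras of Cartan type}

\begin{lemm}\label{free}
An algebra of Cartan type satisfies the hypotheses of Theorem~\ref{th-main}.
\end{lemm}

\begin{proof}
Let $N_i=\sum_ja_{ij}S_j$ be the given normal form, and let $d_i=\ord N_i$. By
\eqref{coeff}, $\ord a_{ij}\ge d_i-1$. Let $b_{ij}\in\OS$ be the homogeneous
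part of degree $d_i-1$ of $a_{ij}$. The junior part of $N_i$, which is also that
of $X_i$, is $\sum_jb_{ij}S_j$. So the rows of $(b_{ij})$ are independent over
the integral domain $\OS$, and $\det(b_{ij})\not\equiv0$. This determinant is
the homogeneous part of degree $\sum_i(d_i-1)$ of $\det(a_{ij})$.
\end{proof}

Assume now the hypotheses of Theorem~\ref{th-main}. We make two normalizations.

\medskip
\noindent{\bf Choice of the transformation.}
Let $\chi=\hat\Phi^0$. It is tangent to the identity, and having weight zero
means that $D\chi\cdot S_j=S_j\circ\chi$. So $\chi$ preserves each $S_j$, and
composing a series with $\chi^{-1}$ preserves its weight. Hence
$\Phi=\hat\Phi\circ\chi^{-1}$ satisfies
\begin{equation}\label{distinguished}
\Phi^0=\hat\Phi^0\circ\chi^{-1}=\Id .
\end{equation}
We must prove that $\Phi$ converges. Renaming $a_{ij}\circ\chi^{-1}\in\OS$ as
$a_{ij}$, put
\[
N_i=\Phi^*X_i=\sum_ja_{ij}S_j,\qquad A=(a_{ij}),\qquad
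\Delta=\det A\not\equiv0,\qquad\delta=\ord\Delta .
\]

\noindent{\bf Choice of the scales.}
Choose $\kappa\in\mathbb R^n$ so that the numbers $(Q,\kappa)$, $|Q|=\delta$,
are distinct. Among the monomials of the junior part of $\Delta$, let $x^T$ be
the one for which $(T,\kappa)$ is smallest. Conjugate all the data by
$x_i\mapsto\varepsilon^{\kappa_i}x_i$. This preserves the $S_j$ and
\eqref{distinguished}, and it multiplies the coefficient of $x^Q$ in $\Delta$ by
$\varepsilon^{(Q,\kappa)}$. Taking $\varepsilon>0$ small and then multiplying
$X_1$ by a nonzero constant, we may assume that
\begin{equation}\label{dominant}
|\Delta-x^T|_{1,\delta}\le 1/4 .
\end{equation}

\section{The Newton step}

Define
\[
G_m(t)=|D\Phi-I|_{t,m}+t^{-\delta}\,|\Delta-x^T|_{t,m+\delta}.
\]
The $G_m$ are the Taylor polynomials of a single formal series in $t$ with
nonnegative coefficients, and $G_m(0)\le1/4$ by \eqref{dominant}. Fix
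$t_*\in(0,1]$ such that $|X_i|_{2t_*}<\infty$ for all $i$, and put
\[
\nu=3\delta+1,\qquad m_k=2^k+\nu,\qquad\text{so that}\quad m_{k+1}=2m_k-\nu .
\]

\begin{prop}\label{doubling}
There is a constant $c>0$ such that, whenever $2^k>\nu$ and $0<t\le t_*$,
\[
G_{m_k}(t)\le\frac12\quad\Longrightarrow\quad
G_{m_{k+1}}(t)\le\Big(\frac{2^k}{t\,\omega_{k+2}}\Big)^{c}.
\]
\end{prop}

The proof occupies the rest of this section. Write $m=m_k$, note that
$2m<2^{k+2}$, and assume $G_m(t)\le1/2$. Put $K=2^k/(t\,\omega_{k+2})\ge2$. Call
a quantity {\bf moderate} if it is at most $K^c$ for some $c$ independent of $k$
and $t$. Constants, $m$, $1/t$ and $1/\omega_{k+2}$ are moderate, and so are the
sum and the product of two moderate quantities. We have to show that
$G_{2m-\nu}(t)$ is moderate.

\subsection{The cohomological equations}

Let $\phi=J^{m+1}\Phi$ and $Y_i=\phi^*X_i$. By assumption $|D\phi-I|_t\le1/2$,
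so every component of $\phi$ has norm at most $2t$ by \eqref{integrate}. The
Neumann series for $(D\phi)^{-1}$ and \eqref{compose} give
\[
|Y_i|_t\le2\,|X_i|_{2t_*}.
\]
Define $U$ by $\Phi=\phi\circ(\Id+U)$. Then $\ord U\ge m+2$ and
\[
(I+DU)\,N_i=Y_i\circ(\Id+U).
\]
In particular, $\ord(Y_i-N_i)\ge m+2$. Using \eqref{coeff}, we conclude that
\begin{equation}\label{known}
|N_i|_{t,m+1}\quad\text{and}\quad|A|_{t,m}\quad\text{are moderate.}
\end{equation}

Let $\equiv$ denote equality of $2m$-jets. Taylor's formula gives
$Y_i\circ(\Id+U)\equiv Y_i+DY_i\cdot U\equiv Y_i+DN_i\cdot U$, and likewise for
$\phi\circ(\Id+U)$. Therefore
\begin{equation}\label{cohom}
Y_i\equiv N_i+[N_i,U],\qquad \Phi-\phi\equiv D\phi\cdot U .
\end{equation}
Put $V=U^+$. Since $N_i$ has weight zero, $[N_i,V]\equiv Y_i^+$. Hence
\begin{equation}\label{bracket}
\big|[N_i,V]\big|_{t,2m}\quad\text{is moderate.}
\end{equation}

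\subsection{Estimate of the solution}

\begin{lemm}\label{division}
Let $f$ be a series or a vector field with $f^0=0$ and $\ord f>m$. Put
$F_i=\sum_ja_{ij}L_jf$, and let $p\le2m$. If the $|F_i|_{t,p}$ are moderate,
then so is $|f|_{t,p-\delta}$.
\end{lemm}

\begin{proof}
Let $h=L_jf$. Since $\ord h>m$ and $\ord(\Delta-x^T)\ge\delta$, inequality
\eqref{product} and the assumption $G_m(t)\le1/2$ give
\[
t^\delta|h|_{t,p-\delta}=|x^Th|_{t,p}
\le|\Delta h|_{t,p}+|\Delta-x^T|_{t,m}\,|h|_{t,p-\delta}
\le|\Delta h|_{t,p}+\tfrac12t^\delta|h|_{t,p-\delta}.
\]
Thus $|L_jf|_{t,p-\delta}\le2t^{-\delta}|\Delta L_jf|_{t,p}$. Let $C=(c_{ji})$
be the adjugate matrix of $A$, so that $\Delta L_jf=\sum_ic_{ji}F_i$. Since
$\ord F_i>m$, inequalities \eqref{divisors} and \eqref{product} yield
\[
|f|_{t,p-\delta}\le\frac{2}{t^\delta\,\omega_{k+2}}\,|C|_{t,m}\sum_i|F_i|_{t,p}.
\]
Finally, $|C|_{t,m}$ is moderate by \eqref{known}.
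\end{proof}

We apply the lemma twice. First, let $a$ be an entry of $A$ and take $f=V(a)$.
It has order $>m$ and no resonant part, because $a$ has weight zero. Since
$N_i(a)=0$,
\[
F_i=N_i(V(a))=[N_i,V](a),\qquad\text{so}\qquad
|F_i|_{t,2m}\le|Da|_{t,m-1}\,\big|[N_i,V]\big|_{t,2m}.
\]
This is moderate by \eqref{cauchy}, \eqref{known} and \eqref{bracket}. Hence
$|V(a)|_{t,2m-\delta}$ is moderate.

Second, take $f=V$. Then
\[
F_i=\sum_ja_{ij}[S_j,V]=[N_i,V]+\sum_jV(a_{ij})S_j ,
\]
so $|F_i|_{t,2m-\delta}$ is moderate by \eqref{bracket} and the first step.
Hence $|V|_{t,q}$ is moderate, where $q=2m-2\delta$.

\subsection{Estimate of the transformation and of the normal form}

By \eqref{distinguished}, $\Phi-\phi$ has no resonant part. The second relation
in \eqref{cohom} therefore gives $U^0\equiv-\big((D\phi-I)U\big)^0$, so that
$|U^0|_{t,q}\le\frac12|U|_{t,q}$. Consequently $|U|_{t,q}\le2|V|_{t,q}$ is
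moderate. By \eqref{cohom} and \eqref{product},
\begin{align*}
|\Phi|_{t,q}&\le|\phi|_t+|D\phi|_t\,|U|_{t,q},\\
|N_i|_{t,q}&\le|Y_i|_t+|DU|_{t,q-1}\,|N_i|_{t,m}+|DN_i|_{t,m}\,|U|_{t,q},
\end{align*}
and both are moderate by \eqref{cauchy} and \eqref{known}. By \eqref{cauchy} and
\eqref{coeff}, so are $|D\Phi|_{t,q-1}$ and $|A|_{t,q-1}$, and hence
$|\Delta|_{t,q-1}$. Since $q-1=(2m-\nu)+\delta$, it follows that $G_{2m-\nu}(t)$
is moderate. This proves Proposition~\ref{doubling}.\qed

\section{The induction}

\begin{prop}\label{induction}
There is $t_\infty>0$ such that $G_m(t_\infty)\le1/2$ for all $m$.
\end{prop}

\begin{proof}
Fix $k_0\ge4$ with $2^{k_0}>\nu$. We construct a decreasing sequence
$(t_k)_{k\ge k_0}$ in $(0,t_*]$ such that
\begin{equation}\label{invariant}
G_{m_k}(t_k)\le\tfrac12-2^{1-k}.
\end{equation}
Any small enough $t_{k_0}$ will do, since $G_{m_{k_0}}(0)\le1/4$. Given $t_k$,
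put
\[
K_k=\frac{2^k}{t_k\,\omega_{k+2}}\ge2^k,\qquad
\varepsilon_k=\frac{c+1}{2^k},\qquad t_{k+1}=t_k\,K_k^{-\varepsilon_k}.
\]
The polynomial $G_{m_{k+1}}-G_{m_k}$ has nonnegative coefficients and order
greater than $2^k$. By Proposition~\ref{doubling}, its value at $t_k$ is at most
$K_k^c$. Its value at $t_{k+1}$ is therefore at most
$(t_{k+1}/t_k)^{2^k}K_k^c=K_k^{-1}\le2^{-k}$. Since
$G_{m_k}(t_{k+1})\le G_{m_k}(t_k)$, this gives \eqref{invariant} for $k+1$.

The numbers $u_k=\ln(1/t_k)\ge0$ satisfy
$u_{k+1}=(1+\varepsilon_k)u_k+\varepsilon_k\ln(2^k/\omega_{k+2})$. Hence
\[
u_k\le\prod_{j\ge k_0}(1+\varepsilon_j)\cdot
\Big(u_{k_0}+\sum_{j\ge k_0}\varepsilon_j\ln\frac{2^j}{\omega_{j+2}}\Big),
\]
and the right side is finite by $(\omega(S))$. So $t_\infty=\lim t_k$ is
positive, and $G_m(t_\infty)\le G_{m_k}(t_k)\le1/2$ as soon as $m_k\ge m$.
\end{proof}

\section{Proof of the main theorem}

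Proposition~\ref{induction} gives $|D\Phi-I|_{t_\infty}\le1/2$, so $\Phi$ is
holomorphic near $0$. This proves Theorem~\ref{th-main}.

By Lemma~\ref{free}, Theorem~\ref{th-main} applies to an algebra of Cartan type.
It gives a holomorphic diffeomorphism $\Phi$ such that every $\Phi^*X_i$
commutes with $S(\g)$, and in particular with $s$. This proves
Theorem~\ref{th-cartan}.\qed

\section{Applications}

The theorem of \cite{Sto00} recalled in the introduction is the case $A(0)=I$ of
Theorem~\ref{th-main}. Bruno's theorem, in the form recalled there, is the case
$l=1$, $A(0)=1$.

\subsection{Ito's theorem}

In \cite{Sto05}, the following result is derived with the help of Ziglin's
lemma, which makes the junior parts free. Theorem~\ref{th-main} makes that step
unnecessary. A different proof is in \cite{Zun05}.

\begin{theo}[Ito \cite{Ito89}]
Let $H_1=\sum_j\mu_jx_jy_j+O(3)$ be holomorphic near $0\in\C^{2n}$, with
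$\mu_1,\dots,\mu_n$ linearly independent over $\mathbb Q$. Let $H_2,\dots,H_n$
be holomorphic first integrals of its Hamiltonian field, with
$dH_1\wedge\dots\wedge dH_n\not\equiv0$. Then, in suitable holomorphic
symplectic coordinates, every $H_i$ is a function of the products
$\tau_j=x_jy_j$.
\end{theo}

\begin{proof}
Take $S_j=x_j\,\partial/\partial x_j-y_j\,\partial/\partial y_j$. The weights
take integer values on the basis, so $S$ is diophantine. The ring of formal
first integrals of $S$ is $\C[[\tau]]$. Birkhoff's formal normalization provides
a formal symplectic diffeomorphism $\hat\Phi$ with
$H_1\circ\hat\Phi\in\C[[\tau]]$. If $(H_i\circ\hat\Phi)^+$ were nonzero, its
junior part would be annihilated by $\sum_j\mu_jS_j$, contrary to the
independence of the $\mu_j$. So $H_i\circ\hat\Phi=h_i(\tau)$ for all $i$. The
Hamiltonian fields $X_i$ of the $H_i$ thus satisfy
$\hat\Phi^*X_i=\sum_j(\partial h_i/\partial\tau_j)S_j$, and
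$\det(\partial h_i/\partial\tau_j)\not\equiv0$ because
$dH_1\wedge\dots\wedge dH_n\not\equiv0$.

Let $\Phi=\hat\Phi\circ\chi^{-1}$ be the holomorphic map given by
Theorem~\ref{th-main}, and let $\sigma$ be the standard symplectic form. The
functions $H_i\circ\Phi$ and the form
$\sigma_1=\Phi^*\sigma=(\chi^{-1})^*\sigma$ are holomorphic and invariant under
the $S_j$. We finish with Moser's path method. The radial primitive $\beta$ of
$\sigma_1-\sigma$ is invariant and has order at least $2$. So the same holds for
the fields $Z_u$, $0\le u\le1$, defined by
$\iota_{Z_u}\big(\sigma+u(\sigma_1-\sigma)\big)=-\beta$. Their time-one map
$\psi$ preserves the $S_j$ and satisfies $\psi^*\sigma_1=\sigma$. Hence
$\Phi\circ\psi$ is symplectic, and each $H_i\circ\Phi\circ\psi$ is a function of
$\tau$.
\end{proof}

\end{document}
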